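# Overlap singularity and relaxation to all orders in integrable quantum field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the initial state of an integrable quench contains zero-momentum particles, the linked cluster expansion of a one-point function has secular terms $\sqrt t$ and $t\ln t$. Horváth, Kormos and Takács found them in the two lowest non-trivial orders and left their resummation open. We determine the leading long-time term of the one-particle oscillation at every order, for a general scalar $S$-matrix with $S(0)=-1$ and a general local operator. These terms sum to an explicit exponential times a universal function of $g^4mt$, where $g$ is the one-particle coupling and $m$ is the mass. We express this function as a Fredholm determinant and derive its asymptotics. The resummed oscillation is damped exponentially, at a rate of order $g^4m\ln(1/g)$. It shows neither super-exponential decay nor resonant growth.

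## 1 Introduction

Quantum quenches [2] in integrable field theory are among the few problems in which the relaxation of an interacting system can be followed analytically. The most tractable initial states have the form of the boundary states of Ghoshal and Zamolodchikov [3,4],

$$
|\Omega\rangle=\mathcal N\exp\Big(\frac g2Z^\dagger(0)+\int\frac{d\vartheta}{4\pi}K(\vartheta)Z^\dagger(-\vartheta)Z^\dagger(\vartheta)\Big)|0\rangle .\tag{1.1}
$$

For a small quench, one-point functions can be expanded in form factors. The terms of this linked cluster expansion grow with time and have to be resummed. For regular $K$ they were found to exponentiate [5,6,7].

Horváth, Kormos and Takács [1] showed that $K$ cannot be regular when $g\neq0$, because

$$
K(\vartheta)\sim-\frac{ig^2}{2\vartheta},\qquad\vartheta\to0 .\tag{1.2}
$$

Let $D_{kl}$ be the connected contribution with $k$ particles in the bra and $l$ in the ket, and let $F_1$ be the one-particle form factor of the operator. Their result for long times is

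$$
D_{01}+D_{12}+D_{23}\simeq\frac g2F_1e^{-imt}\Big[1-g^2e^{i\pi/4}\sqrt{\frac{mt}\pi}+mt\Big(-\frac{g^4}{4\pi}\ln mt+\gamma_1+i\gamma_2\Big)\Big].\tag{1.3}
$$

They asked whether the logarithm exponentiates, which would suggest a decay of the form $e^{-t\ln t}$, and which part of $\gamma_1$ enters the relaxation rate. They also related the $\sqrt t$ term to parametric resonance and asked what higher orders do to it.

More is known for models that map to free fermions. A damped oscillation was conjectured for the Ising chain quenched across its critical point [8]. Lin and Motrunich [9] carried this conjecture over to hard-core bosons, supported it numerically, and obtained a rate $\rho^2\ln(1/\rho)$ at low density $\rho$. An exact Fredholm representation for the XY chain was derived in [10].

For interacting theories, the expansion without zero-momentum particles was studied further in [11], and related divergences were found in nonlinear response [12]. Bajnok and Janik [13] recently obtained complex frequencies from the thermodynamic Bethe ansatz and compared them with a first-order form factor calculation. Senese and Essler [14] observed a damped oscillation numerically after a condensate quench in the Lieb–Liniger gas. To our knowledge, the singular expansion has not been controlled beyond (1.3) in an interacting theory.

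Here we find the leading term of $D_{N,N+1}$ for every $N$. With $\tau=g^4mt/4$, these terms sum to

$$
\sum_{N\ge0}D_{N,N+1}(t)\simeq\frac g2F_1\,e^{-imt}\exp\Big[-\frac\tau\pi\Big(\ln\frac4{g^4}+\mathcal I\Big)\Big]\,\Phi(\tau).\tag{1.4}
$$

The function $\Phi$ is the same for all models, operators and states. The $S$-matrix and the shape of $K$ enter only through one number $\mathcal I$. For large $\tau$ the right-hand side is proportional to $e^{-i\omega t-\Gamma t}$, with

$$
\Gamma=\frac{g^4m}{4\pi}\Big(\ln\frac4{g^4}+1+\mathrm{Re}\,\mathcal I\Big),\qquad
\omega=m+\frac{g^4m}{8}+\frac{g^4m}{4\pi}\,\mathrm{Im}\,\mathcal I .\tag{1.5}
$$

Section 2 gives the assumptions and the precise statement. Section 3 reduces the interacting expansion to a free reference model. Section 4 compares the result with earlier work, and Section 5 concludes. The volume dependence is treated in Appendix A, the reference model in Appendix B, and the asymptotics of $\Phi$ in Appendix C.

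## 2 Integrable quenches with one-particle coupling and the scaling function

### 2.1 The setting

We consider one particle species with $S(\vartheta)=-e^{i\delta(\vartheta)}$, where $\delta$ is odd. We write

$$
T=mt,\qquad \kappa=g^2/2,\qquad \tau=\kappa^2T,\qquad K(\vartheta)=\kappa\,k(\vartheta).\tag{2.1}
$$

The form factors of a scalar local operator $\mathcal O$ obey the usual exchange, cyclic and kinematical residue equations [15]. We abbreviate

$$
F(\eta|\theta)=F^{\mathcal O}_{2N+1}(\eta_N+i\pi,\dots,\eta_1+i\pi,\theta_1,\dots,\theta_{N+1}),\tag{2.2}
$$

and take $F_1\ne0$. We assume the following in some strip around the real rapidity axis.

1. The phase shift $\delta$ is analytic and bounded.
2. The product $F(\eta|\theta)\prod_{a,b}(\eta_a-\theta_b)$ is analytic and grows at most exponentially in the rapidities. The strip may depend on $N$.
3. The function $k$ is independent of $g$ and satisfies $k(\vartheta)=S(2\vartheta)k(-\vartheta)$. The product $\vartheta k(\vartheta)$ is analytic, equals $-i$ at the origin, and decays faster than any exponential.

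The first two conditions hold, for example, in the sinh-Gordon model at any coupling. The decay in the third is provided by an extrapolation time.

The expansion is defined in a volume $\ell=mL$, as in [1,16,17]. The contributing states have rapidities $(-\vartheta_1,\vartheta_1,\dots,-\vartheta_n,\vartheta_n)$, followed by $0$ if the particle number is odd. They obey

$$
\bar Q_a\equiv p(\vartheta_a)+\sum_{\theta}\delta(\vartheta_a-\theta)=2\pi I_a,\qquad p(\vartheta)=\ell\sinh\vartheta ,\tag{2.3}
$$

where $\theta$ runs over all particles of the state. The $I_a$ are distinct and positive. They are integers for odd particle number and half-integers for even particle number.

The overlap of such a state with $|\Omega\rangle$ is proportional to $\prod_aK(\vartheta_a)\sqrt\rho/\bar\rho$, with an extra factor $g/2$ in the odd case. Here $\rho$ is the full Bethe–Yang Jacobian and $\bar\rho=\det(\partial\bar Q_a/\partial\vartheta_b)$. Matrix elements are form factors divided by $\sqrt\rho$ for each of the two states.

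A bra with $N$ particles and a ket with $N+1$ particles together contain $N$ pairs and one particle at rest. Denote the bra pairs by $x_a$ and the ket pairs by $y_b$, with quantum numbers $I_a$ and $J_b$. Their contribution is $\frac g2e^{-imt}\kappa^Nc_N$, where

$$
c_N=\sum_{I,J}\frac{F(\eta|\theta)}{\bar\rho(x)\bar\rho(y)}\prod_ak^*(x_a)e^{2iT(\cosh x_a-1)}\prod_bk(y_b)e^{-2iT(\cosh y_b-1)} .\tag{2.4}
$$

The squared norm $Z=1+O(\kappa)$ of the state is a series in $\kappa$ that does not depend on time. The connected terms are defined order by order through

$$
D_{N,N+1}=\frac g2e^{-imt}\kappa^Nd_N(T),\qquad \sum_N\kappa^Nd_N=\lim_{\ell\to\infty}\frac1Z\sum_N\kappa^Nc_N .\tag{2.5}
$$

As in [1], we take it as part of the definition of the expansion that these limits exist. This is used only at the end of Section 3.2. For Hermitian $\mathcal O$, the one-particle oscillation of $\langle\mathcal O(t)\rangle$ is $2\,\mathrm{Re}\sum_ND_{N,N+1}$.

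### 2.2 The scaling function and the main result

For $s,s'>0$ define

$$
M(s,s')=\frac{e^{i\pi/4}}{\sqrt\pi}\,\frac{\partial}{\partial s}\int_0^s\frac{E(s''-s')}{\sqrt{s-s''}}\,ds'',\qquad
E(s)=e^{is}\operatorname{erfc}\sqrt{is}=\int_0^\infty\frac{du}{\pi}\frac{e^{-ius}}{\sqrt u\,(1+u)} .\tag{2.6}
$$

This kernel behaves as $s^{-1/2}$ at $s=0$ and has a logarithmic singularity on the diagonal. It defines a Hilbert–Schmidt operator $M_\tau$ on $L^2((0,\tau),\sqrt s\,ds)$. With Euler's constant $\gamma_E$, its regularised diagonal is

$$
\mu(s')=\lim_{s\uparrow s'}\Big[M(s,s')+\frac{\ln(s'-s)+\gamma_E}{\pi}\Big]-\frac i2 .\tag{2.7}
$$

The scaling function is

$$
\Phi(\tau)=\exp\Big(-\int_0^\tau\mu(s)\,ds\Big)\,{\det}_2(1-M_\tau),\tag{2.8}
$$

where $\det_2$ is the Hilbert–Carleman determinant [21]. Appendix B shows that $\tau^{\tau/\pi}\Phi(\tau)$ is an entire function of $\sqrt\tau$.

The model-dependent constant is

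$$
\mathcal I=\lim_{\epsilon\to0}\Big[\int_\epsilon^\infty\big(1-S(\vartheta)\big)|k(\vartheta)|^2\sinh\vartheta\,d\vartheta+2\ln\epsilon\Big].\tag{2.9}
$$

Since $\ln\kappa^{-2}+\ln\tau=\ln T$, the expansion

$$
\exp\Big[-\frac\tau\pi\big(\ln\kappa^{-2}+\mathcal I\big)\Big]\Phi(\tau)=\sum_{N\ge0}\kappa^N\,T^{N/2}P_N(\ln T)\tag{2.10}
$$

converges for all $\kappa$. It defines polynomials $P_N$ of degree $\lfloor N/2\rfloor$.

**Main result.** *For every $N$, as $T\to\infty$,*

$$
d_N(T)=F_1\,T^{N/2}\big[P_N(\ln T)+O(T^{-1/25})\big].\tag{2.11}
$$

*Moreover, there is a universal constant $A\neq0$ such that, as $\tau\to\infty$,*

$$
\Phi(\tau)=A\,e^{-\tau/\pi-i\tau/2}\big[1+O(\tau^{-1/2})\big].\tag{2.12}
$$

Equation (2.11) is the precise meaning of (1.4), and (2.12) gives (1.5). We have not tried to optimise the error exponents.

## 3 Linked cluster expansion in finite volume

A direct estimate of (2.4) fails because the disconnected terms are much larger than the answer. We first show that $c_N$ is a polynomial in the function $p$, up to negligible errors, and that only its constant term matters. We then choose $p$ so that the disconnected terms are no larger than the answer, up to logarithms. For this choice the sums can be estimated in absolute value.

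### 3.1 The kinematical poles to all orders

The function

$$
\tilde F(\eta|\theta)=F(\eta|\theta)\exp\Big[\frac i2\sum_{a<a'}\delta(\eta_a-\eta_{a'})-\frac i2\sum_{b<b'}\delta(\theta_b-\theta_{b'})\Big]\tag{3.1}
$$

is antisymmetric in each set of rapidities. For pair states, all phases in (3.1) cancel except those within a pair. We may therefore replace $F$ and $k$ in (2.4) by $\tilde F$ and the odd function $\tilde k(\vartheta)=k(\vartheta)e^{-i\delta(2\vartheta)/2}$. Define

$$
\phi(\vartheta)=\sum_b\delta(\vartheta-\theta_b)-\sum_a\delta(\vartheta-\eta_a),\qquad B(\eta,\theta)=\frac{2i\cos\frac12\phi(\theta)}{\eta-\theta}.\tag{3.2}
$$

The residue equation says that near $\eta_1=\theta_1$ the singular part of $F$ is $i(1+e^{i\phi(\theta_1)})/(\eta_1-\theta_1)$ times the form factor without these two particles. For $\tilde F$ this factor becomes $B(\eta_1,\theta_1)$.

It follows that there are analytic antisymmetric functions $f_j$, with $f_0=F_1$, such that

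$$
\tilde F(\eta|\theta)=\sum_{j=0}^N\ \sum_{|A'|=j,\ |A|=j+1}\pm\,f_j(\eta_{A'}|\theta_A)\det_{a\notin A',\,b\notin A}B(\eta_a,\theta_b).\tag{3.3}
$$

The sign is that of the shuffles which move the subsets $A'$ and $A$ to the end, and $\phi$ always contains all the particles.

We prove (3.3) by induction on $N$. At $\eta_a=\theta_b$ these two particles drop out of $\phi$, so the sum at each fixed $j$ satisfies the residue equation. Subtracting the terms with $j<N$ from $\tilde F$ therefore leaves a function without poles, which we call $f_N$. By Cauchy's estimate it grows at most exponentially in a narrower strip.

Dressing factors of this cosine type occur in the form factors of CDD-deformed theories [18]. Ordering a form factor by its poles is the idea behind the partial fraction expansions of [19].

### 3.2 Dependence on the volume

From now on $p$ in (2.3) may be any odd analytic function with large positive derivative, and we write $c_N[p]$. Introduce the counting functions

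$$
Q_{\rm b}(\vartheta)=p(\vartheta)+\sum_a\delta(\vartheta-\eta_a),\qquad Q_{\rm k}=Q_{\rm b}+\phi .
$$

The bra and ket quantum numbers differ by half-integers. On shell we thus have $e^{i[Q_{\rm b}(\theta_b)-Q_{\rm b}(\eta_a)]}=-e^{-i\phi(\theta_b)}$, and $B$ coincides with

$$
\hat B(\eta,\theta)=i\,e^{i\phi(\theta)/2}\,\frac{1-e^{i[Q_{\rm b}(\theta)-Q_{\rm b}(\eta)]}}{\eta-\theta}.\tag{3.4}
$$

This function has no pole.

Replacing $B$ by $\hat B$ in (3.3) gives an analytic antisymmetric extension of the on-shell form factor. It vanishes when a pair rapidity is zero, which cancels the pole of $k$. The zero is of third order if the same state contains the particle at rest. The extension also vanishes when two pairs of one state coincide up to sign.

The summand of (2.4) is therefore regular and vanishes at every forbidden set of quantum numbers. The sums can be extended to full lattices.

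Besides $p=\ell\sinh\vartheta$, we use $p=\lambda p_*$ with fixed $\lambda\ge1$, where

$$
p_*'(\vartheta)=\ln^2T\,\sqrt{T+T^2\sinh^2\vartheta},\qquad p_*(0)=0 .\tag{3.5}
$$

This gives each rapidity a volume slightly larger than the distance over which it propagates or spreads.

Appendix A shows that

$$
c_N[p]=\mathcal P_N[p]+\text{error},\tag{3.6}
$$

where $\mathcal P_N$ is a polynomial functional of $p$ whose degree is bounded in terms of $N$. It depends on $T$ and is the same functional for both choices of $p$. The error is exponentially small in $\ell$ for the first choice, and smaller than any power of $1/T$ for the second.

Take $p=\ell\sinh\vartheta$ and divide $\sum\kappa^Nc_N$ by its value at $T=0$. The norm $Z$ cancels, so by (2.5) each coefficient of the ratio has a limit as $\ell\to\infty$. By (3.6) each coefficient is a polynomial in $\ell$, up to exponentially small terms. These polynomials must be constant, and we may set $\ell=0$ in them. Hence

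$$
\sum_N\kappa^Nd_N(T)=\big(1+O(\kappa)\big)\sum_N\kappa^N\mathcal P_N[0],\tag{3.7}
$$

with a prefactor independent of $T$. It suffices to prove (2.11) with $\mathcal P_N[0]$ in place of $d_N$, since the prefactor then only adds terms of order $T^{(N-1)/2}$ times logarithms.

### 3.3 Power counting

Let $p=\lambda p_*$ and $\nu=T^{-1/2}$. The symbol $\lesssim$ denotes an inequality up to a constant times a power of $\ln T$.

Expand the determinants in (3.3). Each term is a graph whose vertices are the $N$ pairs, the particle at rest, and the *core* $f_j$. A factor $B$ is an edge between a bra and a ket particle, and an argument of $f_j$ is an edge to the core. A pair has two edges and the particle at rest has one. The graph therefore consists of:

- loops of even length;
- one path from the particle at rest to the core;
- $j$ paths from the core to itself.

Every pair rapidity satisfies $|z|\gtrsim\nu$, and $p'$ changes by a bounded factor over distances of order $\nu$. Using (3.4) for $|z-z'|<\nu$ and (3.2) otherwise, we obtain

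$$
|k(z)|\lesssim\mathsf k(z)=\frac{e^{-C|z|}}{|z|+\nu},\qquad
|B(z,z')|\lesssim\mathsf e(z,z')=\min\Big\{\frac1{|z-z'|},\,p'(z),\,p'(z')\Big\}.\tag{3.8}
$$

Both majorants change by a bounded factor over one cell of the lattice of roots. Sums with weight $1/\bar\rho$ are therefore bounded by integrals.

The constant $C$ is arbitrary. We use it to absorb the exponential growth of $f_j$ and $p'$, and to attach a factor $e^{-|z|-|z'|}$ to $\mathsf e$. Regard $\mathsf e$ as an integral operator on $L^2(\mathbb R)$. The Schur test and the bound $\int\mathsf e(z,z')^2dz'\lesssim p'(z)$ give

$$
\|\mathsf e\|,\ \|\mathsf k\|_1\lesssim1,\qquad
\|\mathsf k\|_2,\ \|\mathsf e(0,\cdot)\|_2\lesssim T^{1/4},\qquad
\|\mathsf k\|_\infty,\ \|\mathsf{ke}\|_{\rm HS}\lesssim T^{1/2}.\tag{3.9}
$$

A component containing $l\geq1$ pairs is then bounded as follows.

| Component | Bound | Size |
|---|---|---|
| loop | $\Vert\mathsf{ke}\Vert_{\rm HS}^2\,\Vert\mathsf{ke}\Vert^{l-2}$ | $T^{l/2}$ |
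| path from the particle at rest | $\Vert\mathsf e(0,\cdot)\Vert_2\,\Vert\mathsf{ke}\Vert^{l-1}\,\Vert\mathsf k\Vert_2$ | $T^{l/2}$ |
| path from core to core | $\Vert\mathsf k\Vert_2^2\,\Vert\mathsf e\Vert\,\Vert\mathsf{ke}\Vert^{l-2}$, or $\Vert\mathsf k\Vert_1$ if $l=1$ | $T^{(l-1)/2}$ |

The terms with $j\ge1$ are thus $\lesssim T^{(N-1)/2}$ and can be dropped. This is why the operator enters only through $F_1$.

Now set

$$
r=T^{-1/3},\qquad r_1=T^{-7/12}.
$$

If one pair is restricted to $|z|>r$, its norms improve to $\|\mathsf k\|_\infty\lesssim1/r$ and $\|\mathsf k\|_2\lesssim r^{-1/2}$. In the remaining path, or in a loop of length at least four, this gains a factor $(\nu/r)^{1/2}=T^{-1/12}$ or better.

Consider next a loop of length two in which one rapidity exceeds $r$ and the two joined rapidities differ by more than $r_1$. One of its Hilbert–Schmidt norms becomes $(rr_1)^{-1/2}=T^{11/24}$, so it gains a factor $T^{-1/24}$.

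### 3.4 Slow pairs and fast loops

Let $\xi_I$ solve $p(\xi_I)=2\pi I$. The phase shifts in $\bar Q_a$ are bounded and odd in $\vartheta_a$. A root $z$ with quantum number $I$ therefore satisfies

$$
|z-\xi_I|\le C\,\frac{\min(|z|,1)}{p'(z)}\le\frac CT .\tag{3.10}
$$

In addition, $\bar\rho=\prod p'(\xi_I)\,(1+O(\nu))$.

Call a loop of length two *fast* if its bra pair has $\xi_I>r$. Call a pair *slow* if $|\xi|\le2r$. By Section 3.3 we may keep only those graphs in which the joined particles of each fast loop satisfy $|\xi_J-\xi_I|\le r_1$, and all other pairs are slow. The discarded part is $\lesssim T^{N/2-1/24}$.

In the retained graphs the two pairs of a fast loop cancel in $\phi$ up to $O(r)$. The other particles are slow, and the ket has one more of them than the bra. Hence

$$
\phi(\vartheta)=\delta(\vartheta)+O(r).\tag{3.11}
$$

**Slow pairs.** For these we make the replacements

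$$
z\to\xi,\qquad\cos\tfrac12\phi\to1,\qquad\tilde k\to-i/\xi,\qquad2T(\cosh z-1)\to T\xi^2 .
$$

The denominators of $B$ have size at least of order $1/p'$, while (3.10) shifts them by $O(r/p')$. The total relative error is $O(r+Tr^4)=O(T^{-1/3})$. Let $s_N$ denote the resulting sum of all graphs with $N$ pairs and no fast loop, with $F_1$ removed. It does not depend on $S$, $k$ or $\mathcal O$.

**Fast loops.** A fast loop has the weight

$$
\frac{\tilde k^*(x)\tilde k(y)}{p'(x)p'(y)}\,\frac{4\cos^2\frac12\phi(y)}{(x-y)^2}\,e^{2iT(\cosh x-\cosh y)} .\tag{3.12}
$$

The quantisation conditions give $Q_{\rm b}(y)-Q_{\rm b}(x)=2\pi(J-I)-\phi(y)$. Put

$$
\alpha=J-I-\frac{\delta(\xi_I)}{2\pi},\qquad u=\frac{2T\sinh\xi_I}{p'(\xi_I)}\in(0,1).
$$

Linearise in $y-x$, using (3.11) and $p''/p'\le\coth\xi$. The weight becomes

$$
|k(\xi_I)|^2\,\frac{\sin^2\pi\alpha}{\pi^2\alpha^2}\,e^{-2\pi i\alpha u}.
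$$

The error is at most the majorant of (3.12) times $r+r_1/r+Tr_1^2\cosh\xi_I\lesssim T^{-1/6}\cosh\xi_I$. The decay of $k$ absorbs the last factor.

Extending the sum over $J$ to the whole lattice costs a relative error $1/(p'r_1)\le T^{-1/12}$. The Fourier transform of $\sin^2\pi\alpha/\pi^2\alpha^2$ is the triangle function, so Poisson summation leaves only two terms:

$$
\sum_J\frac{\sin^2\pi\alpha}{\pi^2\alpha^2}\,e^{-2\pi i\alpha u}=1-u+u\,S(\xi_I).\tag{3.13}
$$

The sum over $I$ differs from an integral by $O(r^{-2})=O(T^{2/3})$. Each fast loop therefore contributes the same factor,

$$
W=\int_r^\infty\frac{d\xi}{2\pi}\,|k(\xi)|^2\Big[p'(\xi)-2T\big(1-S(\xi)\big)\sinh\xi\Big].\tag{3.14}
$$

Removing a fast loop changes neither the parity of the particle numbers nor the signs of the other components. Since $n$ fast loops carry the symmetry factor $1/n!$, we find

$$
\sum_N\kappa^Nc_N[\lambda p_*]\doteq F_1\,e^{\kappa^2W}\sum_N\kappa^Ns_N .\tag{3.15}
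$$

Here $\doteq$ means that the coefficients of $\kappa^N$ differ by $\lesssim T^{N/2-1/24}$.

### 3.5 Resummation

To eliminate $s_N$ we apply (3.15) to a reference model. It has

$$
\delta=0,\qquad f_0=1,\qquad f_{j>0}=0,\qquad k(\vartheta)=-ie^{-\vartheta^2/2}/\vartheta ,
$$

and the dispersion $\cosh\vartheta$ is replaced by $1+\vartheta^2/2$. The preceding estimates apply to it unchanged. Its constant (2.9), with $\sinh\vartheta$ replaced by $\vartheta$, is $\mathcal I^{\rm ref}=-\gamma_E$.

From (3.14),

$$
W-W^{\rm ref}=\lambda w-\frac T\pi(\mathcal I+\gamma_E)+O(Tr),
$$

where $w\lesssim T$ is independent of $\lambda$. Together with (3.6) this gives

$$
\sum_N\kappa^N\mathcal P_N[\lambda p_*]\doteq F_1\,e^{\kappa^2\lambda w-\frac\tau\pi(\mathcal I+\gamma_E)}\sum_N\kappa^N\mathcal P_N^{\rm ref}[\lambda p_*].\tag{3.16}
$$

At each order in $\kappa$, both sides are polynomials in $\lambda$ of bounded degree, and (3.16) holds for $\lambda=1,2,3,\dots$. By Lagrange interpolation it also holds at $\lambda=0$.

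Appendix B solves the reference model, with the result

$$
\sum_N\kappa^N\mathcal P_N^{\rm ref}[0]\doteq e^{-\frac\tau\pi(\ln\kappa^{-2}-\gamma_E)}\,\Phi(\tau).\tag{3.17}
$$

Equations (3.7), (3.16) and (3.17) establish (2.11).

## 4 Discussion of the results

### 4.1 Connection with previous results

The expansion (B.6) of $\Phi$ gives $P_0=1$ and

$$
\begin{aligned}
P_1&=-\frac{2e^{i\pi/4}}{\sqrt\pi},\qquad\qquad P_2=\frac{3-\gamma_E-\ln4T-\mathcal I}{\pi}+\frac i2,\\
P_3&=P_1\Big[P_2-\frac i3-\frac{4(1-\ln2)}{3\pi}\Big].
\end{aligned}\tag{4.1}
$$

The polynomial $P_1$ and the logarithm in $P_2$ reproduce (1.3). The polynomial $P_3$ gives the seven-particle term $D_{34}$, the first one not computed in [1]. The constants in (1.3) take the closed form

$$
\gamma_1+i\gamma_2=\frac{g^4}{4\pi}\Big(3-\gamma_E-\ln4+\frac{i\pi}2-\mathcal I\Big).\tag{4.2}
$$

The imaginary part is exactly the expression for $\gamma_2$ in [1].

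There $\gamma_1$ is given as a limit of an integral of Fresnel functions. It is evaluated numerically for $S=-1$, $K=-ig^2/\sinh2\vartheta$ and $g=1$, with the result $0.131292$. This $K$ decays more slowly than we assumed, but (2.9) converges and gives $\mathcal I=2\ln2-2$. Equation (4.2) then yields

$$
\gamma_1=\frac{5-4\ln2-\gamma_E}{4\pi}=0.13132\ldots,
$$

which agrees with that value to within $3\times10^{-5}$.

### 4.2 Relaxation rate and frequency shift

By (2.10), the resummed amplitude is $e^{-(\tau/\pi)\ln mt}$ times a power series in $\sqrt\tau$. The logarithm therefore does exponentiate.

The decay is nevertheless not super-exponential. By (2.12) the power series grows like $e^{(\tau/\pi)\ln\tau}$, and this turns $\ln mt$ into $\ln(4/g^4)$. Physically, the integral $\int|K|^2\sinh\vartheta\,d\vartheta$ is cut off at $\vartheta\sim(mt)^{-1/2}$ at early times. At late times it is cut off at $\vartheta\sim g^2$, where $|K|$ becomes of order one.

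The frequency is also not the one obtained by exponentiating (1.3). That procedure would give

$$
m-m\gamma_2=m-\frac{g^4m}8+\frac{g^4m}{4\pi}\,\mathrm{Im}\,\mathcal I .
$$

The correct result (1.5) has the opposite sign in the universal term. Higher orders thus change the shift at its leading order in $g$.

For $S=-1$, equation (1.5) is the small-$g$ form of the expressions conjectured in [8,9]. These have the rate $-\frac m\pi\int_0^\infty\ln\big|\frac{1-|K|^2}{1+|K|^2}\big|\sinh\vartheta\,d\vartheta$, and a frequency equal to the energy at which $|K|=1$. The particle density is $g^2m/4$ at leading order, so the $\rho^2\ln(1/\rho)$ law of [9] extends to interacting theories.

### 4.3 Parametric resonance

Since $\Phi$ is continuous, (2.12) implies $|\Phi(\tau)|\le Ce^{-\tau/\pi}$ for all $\tau\geq0$. The resummed amplitude is therefore bounded at all times by a universal constant times $e^{-\Gamma t}$. The $\sqrt t$ term of [1] is the first term in the expansion of a decaying function, and it does not signal an instability.

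## 5 Conclusions

We have found the leading long-time behaviour of every order of the one-particle oscillation after an integrable quench with zero-momentum particles. Slow particles behave as impenetrable bosons and produce the universal function $\Phi$. Fast pairs act independently of each other and produce the constant $\mathcal I$. This settles, for a single species, the resummation questions raised in [1].

As in the earlier resummations [5,6,7], the statement is made order by order. We have bounded the neglected terms at each order, but not their sum. Equation (1.5) is therefore the weak-quench result, and we make no claim about finite $g$. We have also not evaluated the constant $A$.

The decomposition (3.3) uses only the exchange and residue equations. It is a natural starting point for treating several breather species in the sine–Gordon model.

## Appendix A: Polynomial dependence on the volume

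The Jacobian matrix of (2.3) is $\mathrm{diag}(p')+O(1)$. For large $p'$, the map from pair rapidities to quantum numbers is therefore a diffeomorphism. Let $z=(x,y)$, and let $H(z)$ be the regular summand of Section 3.2 without the Jacobians. Poisson summation gives, up to a combinatorial factor,

$$
c_N[p]=\sum_{w\in\mathbb Z^N}\pm\int\frac{d^Nz}{(2\pi)^N}\,H(z)\,e^{iw\cdot\bar Q(z)} .\tag{A.1}
$$

**The basic estimate.** Choose $h$ to be a small constant for $p=\ell\sinh\vartheta$, and $h=T^{-1/2}/4$ for $p=\lambda p_*$. In the strip $|\mathrm{Im}\,z|\le h$ we have $\mathrm{Re}\,p'(z)\ge c\,p'(\mathrm{Re}\,z)$ for some $c>0$.

Shifting a variable by $ih\operatorname{sgn}n$ suppresses a factor $e^{inp}$ by $e^{-c|n|hp'}$. The time-dependent phases grow by at most $e^{CTh|\sinh\mathrm{Re}\,z|}$, and this exponent is $o(hp')$. Finally, $hp'$ is at least a constant times $\ell$ in the first case, and a constant times $\ln^2T$ in the second. A shifted integral whose other factors are bounded by powers of $p'$ therefore has the size of the error claimed in (3.6).

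**Large windings.** By (3.4), $H$ contains $e^{inp(z_j)}$ only with $|n|\le1$. If $\max_j|w_j|\ge2$, we shift the variable with the largest $|w_j|$. No poles are crossed, and the sum of all such terms is negligible.

**The remaining terms.** There are finitely many of these. Move their contours to $\mathrm{Im}\,z_j=\epsilon_j/p'(\mathrm{Re}\,z_j)$, with distinct $\epsilon_j\in(0,1)$. On these contours all exponentials are bounded, and all inverse denominators are bounded by powers of $p'$. Expanding the determinants and the numerators of $\hat B$ gives integrals of the form

$$
\int\prod_jdz_j\;R(z)\,\Pi(z)\,e^{i\sum_jn_jp(z_j)} .\tag{A.2}
$$

Here $R$ is independent of $p$ and has poles only at $z_i=\pm z_j$ and $z_j=0$. The factor $\Pi$ is a polynomial in derivatives of $p$, initially equal to one.

If some $n_j\ne0$, shift $z_j$ to $\mathrm{Im}\,z_j=h\operatorname{sgn}n_j$. The shifted integral is negligible. Because $p$ is odd, the residues picked up are again of the form (A.2), with one variable fewer.

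After at most $N$ steps all $n_j$ vanish. What remains is a finite sum of integrals of polynomials in derivatives of $p$ against functions independent of $p$. These integrals depend on the contours only through the ordering of the $\epsilon_j$. Their sum defines $\mathcal P_N[p]$ and proves (3.6).

The argument also applies to the reference model, with $p=\lambda p_*$ or $p=\ell\vartheta$. In the second case the Gaussian decay of $k$ controls the time-dependent phases.

## Appendix B: Evaluating the reference model

### B.1 The finite volume determinant

Take $p=\ell\vartheta$ and put $\beta=\frac12+iT$. By Cauchy's determinant formula, (3.3) reduces to

$$
\tilde F=\pm(2i)^N\,\frac{\prod_{a<a'}(\eta_a-\eta_{a'})\prod_{b<b'}(\theta_b-\theta_{b'})}{\prod_{a,b}(\eta_a-\theta_b)} .
$$

On pair states this is a squared Cauchy determinant in $x^2$ and $y^2$, as in [20]. The summand of (2.4) becomes

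$$
(\det U)^2\prod_a\frac{e^{-\bar\beta x_a^2}}{x_a^2}\prod_be^{-\beta y_b^2},\qquad U_{xy}=\frac{4y}{\ell\,(y^2-x^2)} .\tag{B.1}
$$

For odd $N$, the matrix $U$ has an extra row $U_{0y}=2\sqrt2/(\ell y)$, and (B.1) is multiplied by $\ell/2$. The overall sign is fixed by the positive coefficients of the double poles at $x_a=y_b$ and, for $N=1$, at $y=0$.

The entries of $U$ are the overlaps of the normalised functions $\cos xq$ and $\sin yq$ on $0<q<\ell/2$. These are the eigenfunctions of $-\partial_q^2$ with Neumann and Dirichlet conditions at $q=0$, respectively. Call the two operators $h_{\rm N}$ and $h_{\rm D}$. At $q=\ell/2$ both obey a Dirichlet condition for even $N$ and a Neumann condition for odd $N$.

By the Cauchy–Binet formula, the even orders sum to $\det(1+\kappa^2h_{\rm N}^{-1}e^{-\bar\beta h_{\rm N}}e^{-\beta h_{\rm D}})$. The odd orders give the same expression with the zero mode of $h_{\rm N}$ necessarily occupied. Both can be written as

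$$
Z_{\rm e,o}\,\det\Big[1+n(h_{\rm N})\,e^{\beta h_{\rm N}}\big(e^{-\beta h_{\rm D}}-e^{-\beta h_{\rm N}}\big)\Big],\qquad n(u)=\frac{\kappa^2e^{-u}}{u+\kappa^2e^{-u}} .\tag{B.2}
$$

Here $Z_{\rm e}=\prod_{x>0}(1+\kappa^2e^{-x^2}/x^2)$, taken over the half-integer lattice. The factor $Z_{\rm o}$ is $\kappa\ell/2$ times the same product over the integer lattice.

The resolvents $G=(h+z)^{-1}$ are related by

$$
G_{\rm D}=G_{\rm N}-\frac{G_{\rm N}|0\rangle\langle0|G_{\rm N}}{\langle0|G_{\rm N}|0\rangle},
$$

where $|0\rangle$ is the position eigenstate at $q=0$. The denominator is $z^{-1/2}$ times $\tanh(\sqrt z\,\ell/2)$ or $\coth(\sqrt z\,\ell/2)$. After inverse Laplace transformation, dividing by it amounts to applying the Riemann–Liouville half-derivative $\partial^{1/2}$, up to $O(e^{-c\ell^2})$.

Using $\det(1+XY)=\det(1+YX)$, the determinant in (B.2) becomes one on the straight segment from $0$ to $\beta$:

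$$
\det\nolimits_{[0,\beta]}\big[1-\partial_s^{1/2}E_\ell(s-s')\big],\qquad E_\ell(s)=\frac2\ell\sum_xn(x^2)\,e^{-sx^2}.\tag{B.3}
$$

The sum runs over the whole bra lattice.

### B.2 The constant term

For small $\kappa$, the only poles of $n(x^2)$ near the real axis are $x=\pm i\tilde\kappa$, where $\tilde\kappa^2=\kappa^2e^{\tilde\kappa^2}$. Contour summation gives, up to exponentially small terms,

$$
E_\ell(s)=\int_{\mathbb R+ih}\frac{dx}\pi\,n(x^2)\,e^{-sx^2}+\varsigma\,\frac{\tilde\kappa\,e^{s\tilde\kappa^2}}{1-\tilde\kappa^2},
$$

with $h>|\tilde\kappa|$. Here $\varsigma=\tanh(\tilde\kappa\ell/2)$ in the even case and $\varsigma=\coth(\tilde\kappa\ell/2)$ in the odd case. The last term has rank one, so (B.3) equals $\Delta_0+\varsigma\Delta_1$, with the same $\Delta_0$ and $\Delta_1$ in both cases.

Next factor $1+\tilde\kappa^2/x^2$ out of the products $Z_{\rm e,o}$. The remaining factor is analytic and non-zero in a strip, and equals $\kappa^2/\tilde\kappa^2$ at $x=0$. Hence

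$$
Z_{\rm e}\simeq e^{\epsilon\ell}\cosh\frac{\tilde\kappa\ell}2,\qquad Z_{\rm o}\simeq e^{\epsilon\ell}\sinh\frac{\tilde\kappa\ell}2,
$$

with a common $\epsilon=O(\kappa^2)$. The sum of the even and odd parts is $e^{(\epsilon+\tilde\kappa/2)\ell}(\Delta_0+\Delta_1)$. These approximations are uniform on a small circle in $\kappa$, so they hold for every Taylor coefficient.

The constant term in $\ell$ is therefore (B.3) with $\varsigma=1$. Expand the integral in $\kappa^2$, and the pole term by Lagrange inversion. This gives

$$
\sum_N\kappa^N\mathcal P_N^{\rm ref}[0]=\det\nolimits_{[0,\beta]}\big[1-\partial^{1/2}E_\infty\big],\qquad
E_\infty(s)=\sum_{j\ge1}\frac{(-1)^{j-1}\kappa^j\,(s+j/2)^{(j-1)/2}}{\Gamma\big(\frac{j+1}2\big)} .\tag{B.4}
$$

### B.3 The long-time limit

Rescale $s=\beta v$ and put $\zeta=\kappa\sqrt\beta$. The operator in (B.4) becomes $\sum_j\zeta^jM^{(j)}$ on $0<v<1$, where

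$$
M^{(j)}(v,v')=\frac{(-1)^{j-1}}{\Gamma\big(\frac{j+1}2\big)}\,\partial_v^{1/2}\Big(v-v'+\frac j{2\beta}\Big)^{(j-1)/2}.
$$

As $T\to\infty$ we have $\zeta^2\to i\tau$, and the shifts $j/2\beta$ become $-i0$. The limiting series is the operator $M_\tau$ of (2.6), written in the variable $v=s/\tau$. It is entire in $\zeta$ because of the gamma functions.

Recall that $\partial^{1/2}f(v)=f(0)/\sqrt{\pi v}+\int_0^vf'(v'')\,dv''/\sqrt{\pi(v-v'')}$. For $j\ne2$ this shows that $\sqrt v\,M^{(j)}$ converges uniformly, with error $O(T^{-1/2})$.

For $j=2$ the limiting kernel, in the original variables and for $s<s'$, is

$$
\frac1\pi\Big[\ln\frac{\sqrt{s'}+\sqrt s}{\sqrt{s'}-\sqrt s}-2\sqrt{\frac{s'}s}\,\Big].
$$

The shift only smooths the logarithm on the scale $|v-v'|\sim1/T$. This term therefore converges in Hilbert–Schmidt norm, with error $O(T^{-1/4})$.

It follows that every Taylor coefficient of $\det_2$ converges, and so does every trace except that of $M^{(2)}$. This trace is elementary:

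$$
\begin{aligned}
-\beta\operatorname{Tr}M^{(2)}&=\frac2\pi\Big[\Big(\beta+\frac12\Big)\arcsin\sqrt\beta+\frac32\sqrt{\beta(1-\beta)}\Big]\\
&=\frac T\pi(3-\ln4T)+\frac{iT}2+O(\ln T).
\end{aligned}\tag{B.5}
$$

On the other hand, the $j=2$ part of (2.7) is $\frac1\pi(\ln4s'-2+\gamma_E)-\frac i2$. It contributes $\frac\tau\pi(3-\gamma_E-\ln4\tau)+\frac{i\tau}2$ to $\ln\Phi$. Comparing this with $\kappa^2$ times (B.5) gives (3.17). It also shows that $\tau^{\tau/\pi}\Phi$ is entire in $\sqrt\tau$.

For the lowest coefficients, note that $M^{(1)}=1/\sqrt{\pi v}$ has rank one. We find $\operatorname{Tr}M^{(1)}=2/\sqrt\pi$, $\operatorname{Tr}M^{(3)}=2/(3\sqrt\pi)$ and

$$
\operatorname{Tr}M^{(1)}M^{(2)}=-\frac2{\pi^{3/2}}\int_0^1\!\!\int_0^1\frac{\sqrt{v-v'-i0}}{\sqrt{(1-v)v'}}\,dv\,dv'
=-\frac{2}{\pi^{3/2}}\Big[\frac{2\pi}3-\frac{4i}3(1-\ln2)\Big].
$$

With $\zeta=\sqrt{i\tau}$ this gives

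$$
\Phi(\tau)=e^{\frac\tau\pi(3-\gamma_E-\ln4\tau)+\frac{i\tau}2}\Big[1-\frac{2\zeta}{\sqrt\pi}+\frac{2\zeta^3}{3\sqrt\pi}\Big(1-\frac{4i}\pi(1-\ln2)\Big)+O(\zeta^4)\Big].\tag{B.6}
$$

## Appendix C: The scaling function at late times

### C.1 Reduction to a convolution equation

Suppose that $\Phi(\tau)\ne0$, and let $R$ solve $R-M_\tau R=M(\cdot,\tau)$ on $(0,\tau)$. Differentiating $\ln\det_2(1-M_\tau)$ with respect to the endpoint gives $-(M_\tau R)(\tau)$. Hence

$$
\partial_\tau\ln\Phi=-R_0-\frac{\gamma_E}\pi+\frac i2,\qquad R_0=\lim_{s\uparrow\tau}\Big[R(s)+\frac1\pi\ln(\tau-s)\Big].\tag{C.1}
$$

Put $f=R+\delta(s-\tau)$ and $\hat f(u)=\int e^{ius}f(s)\,ds$. Apply the half-integral to the equation for $R$. It then says that the inverse Fourier transform of $\sigma\hat f$ vanishes on $(0,\tau)$, where

$$
\sigma(u)=\frac{\chi(u)}{\sqrt{u+i0}},\qquad
\chi(u)=\begin{cases}1,&u<0,\\[2pt] \dfrac{u-1}{u+1},&u>0.\end{cases}
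$$

We solve this by the Wiener–Hopf method for a finite interval [22]. Define

$$
X(u)=\exp\int_0^\infty\frac{dv}{2\pi i}\frac{\ln\chi(v)}{v-u},\qquad\arg\chi=-\pi\ \text{ on }(0,1).
$$

Then $\sigma=\sigma_+\sigma_-$, with $\sigma_+=X/\sqrt u$ in the upper half-plane and $\sigma_-=1/X$ in the lower half-plane. Near the origin, $X$ is proportional to $\sqrt{-u}$. At $u=1$ it is regular and non-zero from above, and it has a simple pole from below.

For large $U$ we have $\int_0^U\ln\chi\,dv=-2\ln U-2-i\pi+o(1)$, while $\ln\chi\simeq-2/v$ at infinity. With $z=iu$, it follows that in the lower half-plane

$$
X=1+\frac{\ln z+1+i\pi}{\pi z}+O\Big(\frac{\ln^2z}{z^2}\Big).\tag{C.2}
$$

### C.2 Solution for large $\tau$

We look for a solution of the form

$$
\hat f=\frac{a(u)}{\sigma_+}+e^{iu\tau}\frac{b(u)}{\sigma_-} .\tag{C.3}
$$

Continued into the upper half-plane, $\sigma_+/\sigma_-$ has a pole at $u=1$ with residue $2X(1+i0)^2$. It also has a jump $\Delta_+$ across the positive imaginary axis. Continued into the lower half-plane, $\sigma_-/\sigma_+$ has a jump $\Delta_-$ across the negative imaginary axis. Taking right minus left in both cases,

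$$
\Delta_+(v)=\frac{2X(v)^2}{\sqrt v\,(v-1)},\qquad\Delta_-(v)=\frac{2v^{3/2}}{(v-1)X(v)^2}.
$$

Both jumps are $O(|v|^{1/2})$ on their half-axes. All these singularities cancel in (C.3) if

$$
\begin{aligned}
a(u)&=-\frac{2X(1+i0)^2\,e^{i\tau}\,b(1)}{u-1}+\int_0^{i\infty}\frac{dv}{2\pi i}\,\frac{e^{iv\tau}\Delta_+(v)\,b(v)}{v-u},\\
b(u)&=1-\int_0^{-i\infty}\frac{dv}{2\pi i}\,\frac{e^{-iv\tau}\Delta_-(v)\,a(v)}{v-u}.
\end{aligned}\tag{C.4}
$$

Regard (C.4) as a system for $a$ on the negative imaginary axis, and for $b$ on the positive imaginary axis and at $u=1$. In the supremum norm the pole term is bounded, and both integral operators are $O(\tau^{-1/2})$. For large $\tau$, iteration therefore gives a solution bounded uniformly in $\tau$. At infinity,

$$
b=1+\frac{b_1}u+O(u^{-2}),\qquad b_1=O(\tau^{-3/2}).
$$

It remains to check that (C.3) solves the problem. The function $\hat f$ has no jumps, is bounded at the origin, and has a removable singularity at $u=1$. It is thus entire.

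The difference $\hat f-e^{iu\tau}$ is $O(|u|^{-1/2})$ in the upper half-plane and $e^{iu\tau}O(|u|^{-1/2})$ in the lower one. By the Paley–Wiener theorem it is the transform of a function $R$ supported on $[0,\tau]$. The expansions of the two terms of (C.3) at infinity show that $R$ has only an $s^{-1/2}$ singularity at $0$ and a logarithmic one at $\tau$.

Finally, $\sigma\hat f=\sigma_-a+e^{iu\tau}\sigma_+b$. The two terms are transforms of functions supported on $s\le0$ and $s\ge\tau$, as required.

For $z\to+\infty$, equation (C.3) gives

$$
\int_0^\tau e^{-z(\tau-s)}R(s)\,ds=bX-1+O(e^{-z\tau}).
$$

By (C.1) the left side is $(\ln z+\gamma_E)/(\pi z)+R_0/z+o(1/z)$. Comparison with (C.2) yields $R_0=(1-\gamma_E)/\pi+i+O(\tau^{-3/2})$, and hence

$$
\partial_\tau\ln\Phi=-\frac1\pi-\frac i2+O(\tau^{-3/2}).\tag{C.5}
$$

The function $\Phi$ is analytic for $\tau>0$ and not identically zero. Near a zero its logarithmic derivative would be unbounded, so (C.5) excludes zeros at large $\tau$. Integrating (C.5) proves (2.12) with $A\ne0$.
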